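\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\textup{\textsf{PPAD}}}
\newcommand{\Sperner}{\textup{\textsc{Sperner}}}
\newcommand{\outofk}{$3$-out-of-$k\!+\!1$}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.1em,topsep=0.4em}

\title{A Short Proof of the Hardness of Approximate Sperner,\\
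with Applications to Envy-Free Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sperner's lemma promises a small simplex that carries all $k+1$ colors of a
$k$-dimensional Sperner coloring. Gao, Roghani, Rubinstein and Saberi proved
that finding one with merely three colors is \PPAD-complete, even when the
coloring looks the same on every facet. We give a short proof of their
theorem, with the same parameters. We turn an arbitrary two-dimensional
instance into a piecewise-linear map that sets one of three nonnegative
numbers to zero, and we apply this map to every triple of coordinates.

The same construction directly yields their theorem on cake cutting: it is
\PPAD-complete to make three agents approximately envy-free, even if
disconnected pieces are allowed.
\end{abstract}

\section{Introduction}

Color the vertices of a triangulated $k$-dimensional simplex with $k+1$ colors,
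subject to the usual boundary condition. Sperner's lemma~\cite{Spe28} says that
some small simplex receives all the colors. Finding such a simplex is
\PPAD-complete already in the plane~\cite{Pap94,CD09}. Gao, Roghani, Rubinstein
and Saberi~\cite{GRRS24} asked whether it helps, in higher dimension, to settle
for fewer colors. Two colors can be found by binary search along an edge. Their
main theorem says that three are already hard.

\begin{theorem}[\cite{GRRS24}; informal version of Theorem~\ref{thm:main}]
In every dimension $k\ge2$, finding a small simplex with three colors is
\PPAD-complete and needs exponentially many queries. This remains true when all
facets are colored alike.
\end{theorem}

The original proof is a recursive geometric construction with a long case
analysis, carried out first without and then with the condition on the facets.
The proof in Section~\ref{sec:proof} consists of one explicit map on triples,
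one loop, and an elementary lemma about each. Its only outside ingredient is the
complexity of the planar problem, which we use as a black box.

\subsubsection*{Cake cutting}

The condition on the facets comes from fair division. A point of the simplex
lists the lengths of $k+1$ consecutive pieces of a cake, and its color names a
favorite piece. Moving an empty piece to another place in the list does not
change the division, so it should not change the favorite. From their main
theorem, Gao et al.\ derived the following.

\begin{theorem}[\cite{GRRS24}; informal version of Theorem~\ref{thm:cake}]
For any constant number $p\ge3$ of agents with general continuous utilities and
any constant number $k\ge p-1$ of cuts, it is \PPAD-complete to make three of
the agents approximately envy-free.
\end{theorem}

Our construction is continuous from the outset, so it provides the hard
utilities without any interpolation (Section~\ref{sec:cake}).

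\subsection{Closely related work}

Both theorems are due to~\cite{GRRS24}, and our contribution is the proof. We
know of no other proof besides the original. We use none of its lemmas, but we
owe it two ideas. The first is to spend one copy of a planar instance, and a
factor $2^{O(n)}$ in precision, on each dimension. The second is that symmetry
calls for a map that is the identity on an edge, a property that
\cite{GRRS24} arranges for its ``coordinate converter.'' We do not need that
paper's specially prepared planar instance, its hot, warm and cold regions, its
color palettes, its shrinking factors, or its case analyses for symmetry and for
recovering a solution.

Our loop follows a pattern familiar from the frequent-items algorithm of Misra
and Gries~\cite{MG82}, which cancels three candidates against each other until
at most two remain. Our map on triples is a computational version of the
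classical link between Sperner's lemma and the no-retraction theorem.

The hardness of cake cutting when utilities may depend on the whole division
goes back to Deng, Qi and Saberi~\cite{DQS12}. Later work treats narrower
classes of utilities. When the value of a piece depends only on its endpoints,
the problem is \PPAD-complete for four agents~\cite{HR23} and
\textsf{UEOPL}-hard for three~\cite{HMR26}. For additive utilities it is
\PPAD-complete when the number of agents is part of the input~\cite{KRS26}, and
for thirteen agents with succinctly described utilities~\cite{MS26}. These
results concern connected pieces and require every agent to be envy-free.

\section{Overview of techniques}

\subsubsection*{The key idea}

View the coordinates of a point $x$ as the weights of $k+1$ candidate colors.
Suppose that a Lipschitz map $F$ eliminates all but at most two candidates, and
color $x$ by the heaviest survivor in $F(x)$. Unless $F(x)$ is tiny, every point
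near $x$ is colored by one of the survivors at $x$. So it is enough to make it
hard to find a point where $F$ is tiny.

We eliminate candidates by looking at three at a time. The Misra--Gries rule
subtracts the smallest of the three weights from each of them. It is Lipschitz,
and it does nothing if one of the weights is already zero. However, it destroys
all the weight at the easily found point $(1,1,1)$. Every continuous elimination
rule that fixes the boundary must destroy all the weight somewhere, since a
triangle does not retract onto its boundary. We design a rule for which this
happens only next to a solution of a given planar Sperner instance.

\subsubsection*{Handling empty pieces and precision}

Our rule also does nothing to a triple that contains a zero, and this settles
both remaining issues. First, zero coordinates take no part in the computation,
so the coloring is symmetric. Second, although we visit all $\binom{k+1}{3}$
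triples, fewer than $k$ visits have any effect, because each of those creates a
new zero. We therefore lose precision only $O(k)$ times.

\section{Preliminaries}

Throughout, $[k]=\{1,\dots,k\}$, logarithms are binary, $\norm{\cdot}$ is the
$\ell_\infty$ norm, and $\supp(x)=\{i:x_i>0\}$. Inequalities between vectors
hold entrywise. We use integer coordinates for the discrete simplex:
\[
  T^k_M=\{x\in\Z_{\ge0}^{k+1}: x_1+\dots+x_{k+1}=M\}.
\]
Two of its points are \emph{close} if their distance is at most $1$. As
in~\cite{GRRS24}, \emph{side-length $2^{-b}$} means $M=2^b-1$.\footnote{That
paper divides all coordinates by $M$ and writes the closeness threshold as
$2^{-b}$. We read this as one grid step, $1/M$, since otherwise no two distinct
grid points would be close. Our proof applies unchanged to every
$M\ge2^{4kn}-1$.} A \emph{Sperner coloring} is a map $C:T^k_M\to[k+1]$ with
$C(x)\in\supp(x)$ for all $x$.

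In 2D-\Sperner{} we are given a Sperner coloring $c$ of $T^2_N$, with $N$ in
binary, and must find three pairwise close points of different colors. Three
distinct points of $T^2_N$ are pairwise close exactly when they span a cell of
the standard triangulation, so this is the usual problem. We rely on the
following published results.

\begin{theorem}\label{thm:planar}
If $c$ is given by a circuit, 2D-\Sperner{} is in \PPAD~\cite{Pap94}, and it is
\PPAD-hard even when $N$ is a power of two~\cite{CD09}. If $c$ is given by an
oracle, deterministic algorithms need $\Omega(N)$ queries~\cite{CS98} and
bounded-error randomized algorithms need $\Omega(\sqrt N)$
queries~\cite{FISV09}.
\end{theorem}

In query bounds we count the points that an algorithm outputs among its queries.
This convention changes the count by at most three.

\section{Approximate Sperner: Formulation and Statement of Result}

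\begin{definition}
Two vectors $x,x'\in\R_{\ge0}^{k+1}$ are \emph{equivalent} if deleting their
zero entries leaves the same sequence. In that case let
$\phi:\supp(x)\to\supp(x')$ be the increasing bijection. A Sperner coloring $C$
is \emph{symmetric} if $C(x')=\phi(C(x))$ for all equivalent $x,x'\in T^k_M$.
\end{definition}

In~\cite{GRRS24} this condition is stated for pairs that differ by moving a
single zero. The two forms agree, because zeros can be moved one at a time.

\begin{definition}
In \outofk{} Approximate Symmetric \Sperner{} we are given a symmetric Sperner
coloring of $T^k_M$ and must find three pairwise close points of different
colors.
\end{definition}

\begin{theorem}[main theorem of~\cite{GRRS24}]\label{thm:main}
Consider \outofk{} Approximate Symmetric \Sperner{} with side-length $2^{-4kn}$.
For $2\le k\le\poly(n)$, the problem is \PPAD-complete. For every $k\ge2$, its
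deterministic and randomized query complexities are at least $2^{\Omega(n)}/k$.
\end{theorem}

The query bound stated in~\cite{GRRS24} is $2^{\Omega(n)}/\poly(n,k)$. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Cake Cutting: Formal Model and Statement of Result}

We use the model of~\cite{GRRS24}. A vector $t$ of $k$ cuts, with
$0=t_0\le t_1\le\dots\le t_k\le t_{k+1}=1$, divides the cake into the pieces
$(t_{i-1},t_i)$ for $i\in[k+1]$. Agent $d\in[p]$ gives piece $i$ a value
$u_d(t,i)\in[0,1]$, subject to three conditions.
\begin{itemize}[itemsep=0.1em,topsep=0.4em]
\item \textbf{Consistency:} two cut vectors that produce the same nonempty
  pieces give each of these pieces the same value.
\item \textbf{Lipschitz condition:}
  $|u_d(t,i)-u_d(t',i)|\le\Lambda\norm{t-t'}_1$ for a given $\Lambda$.
\item \textbf{Nonnegativity:} $u_d(t,i)=0$ exactly when piece $i$ is empty.
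\end{itemize}
Utilities are given by polynomial-time algorithms or by a value oracle, and
$\eps$ is given in binary. An \emph{allocation} chooses $t$ and distributes the
pieces into $p$ bundles, one per agent. The value of a bundle is the sum of the
values of its pieces. The allocation is \emph{$\eps$-approximate
$3$-out-of-$p$-envy-free} if there are three agents none of whom values any
bundle more than $\eps$ above her own.

\begin{theorem}[\cite{GRRS24}]\label{thm:cake}
Fix $\delta>0$, and let $3\le p\le k+1$ and $k\le\log^{1-\delta}(1/\eps)$.
Finding an $\eps$-approximate $3$-out-of-$p$-envy-free allocation with $k$ cuts
is \PPAD-complete and needs $(1/\eps)^{\Omega(1/k)}/\polylog(1/\eps)$ value
queries. The lower bounds hold for identical agents with $\Lambda=1$.
\end{theorem}

We prove Theorem~\ref{thm:cake} in Section~\ref{sec:cake}.

\section{PPAD-Hardness of Approximate Symmetric Sperner}\label{sec:proof}

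Fix $n\ge5$ and $k\ge2$, and put
\[
  N=2^{n-4},\qquad L=16N=2^n .
\]
Note that $N\ge2$ and $L^k\ge32^k>4(k+1)$. Let $c$ be an arbitrary Sperner
coloring of $T^2_N$.

\subsection{Eliminating one of three colors}

For $v\in\R^3_{\ge0}$ write $s=v_1+v_2+v_3$ and $m=\min\{v_1,v_2,v_3\}$. For
$i\in[3]$ define
\begin{align*}
  D_i(v)&=\min\Bigl\{3s,\ \min_{z\in c^{-1}(i)}4\norm{Nv-sz}\Bigr\},\\
  h_i(v)&=\max_{j\in[3]}D_j(v)-D_i(v),\\
  r_i(v)&=\min\bigl\{v_i,\ \max\{h_i(v),\ v_i-4Nm\}\bigr\}.
\end{align*}
For $v\ne0$, let $q=Nv/s$ be the corresponding point of the triangle that
carries $c$. Then
\[
  D_i(v)=4s\cdot\min\{3/4,\ \dist(q,c^{-1}(i))\}
\]
is a rescaled and truncated distance from $q$ to color $i$. The score $h_i(v)$
is nonnegative, and it is zero for the farthest color. Finally, $r_i(v)$ is this
score clamped to the interval $[v_i-4Nm,\,v_i]$, which shrinks to a point on the
boundary. We call $v$ \emph{revealing} if $D_i(v)<3s$ for all $i\in[3]$, that
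is, if $v\neq0$ and all three colors occur at distance less than $3/4$ from $q$.

\begin{lemma}\label{lem:r}
The map $r=(r_1,r_2,r_3)$ has the following properties on $\R^3_{\ge0}$.
\begin{enumerate}
\item $0\le r(v)\le v$, and $r(v)=v$ if $v$ has a zero entry.
\item $r(v)$ has a zero entry.
\item $\norm{r(v)-r(v')}\le L\norm{v-v'}$.
\item If $v$ is not revealing, then $\norm{r(v)}\ge\norm{v}/L$.
\item $r(v)$ can be computed by evaluating $c$ at no more than four points, in
  polynomial time for rational $v$. If $v$ is revealing, three of these points
  are a solution for $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds hold because $h_i(v)\ge0$. If $m=0$, the inner maximum is at
least $v_i$, so $r_i(v)=v_i$.

In particular $r(0)=0$, so we may assume $v\ne0$ in (b), (d) and (e). We first
show that
\begin{equation}\label{eq:margin}
  h_i(v)>0\quad\Longrightarrow\quad 4Nv_i>s.
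\end{equation}
If $h_i(v)>0$, then $D_i(v)<3s$, so some $z$ of color $i$ has $\norm{q-z}<3/4$.
The Sperner condition gives $z_i\ge1$. Hence $q_i>1/4$, which is
\eqref{eq:margin}.

(b) It suffices to find $i$ with $h_i(v)=0$ and $v_i\le4Nm$. If $4Nm>s$, take
$i$ maximizing $D_i(v)$. If $4Nm\le s$, take $i$ with $v_i=m$ and apply
\eqref{eq:margin}.

(c) The $j$-th entry of $Nv-sz$ is a linear form in $v$ whose coefficients have
absolute values summing to $N+z_j\le2N$. The form $3s$ is $9$-Lipschitz, and
$9\le8N$. Taking maxima and minima preserves a common Lipschitz constant.
Therefore $D_i$ is $8N$-Lipschitz and $h_i$ is $16N$-Lipschitz. Since $v_i-4Nm$
is $(4N+1)$-Lipschitz, $r_i$ is $16N$-Lipschitz.

(d) The point $q$ lies in a cell, and some vertex $z$ of this cell has
barycentric weight at least $1/3$ in $q$. The other two vertices are at distance
$1$ from $z$, so $\norm{q-z}\le2/3$. Thus $D_i(v)\le8s/3$ for $i=c(z)$. As $v$
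is not revealing, $\max_jD_j(v)=3s$, and so $h_i(v)\ge s/3$. By
\eqref{eq:margin},
\[
  r_i(v)\ge\min\{v_i,h_i(v)\}\ge\frac{s}{4N}\ge\frac{\norm v}{L}.
\]

(e) Only grid points $z$ with $\norm{q-z}<3/4$ affect $r(v)$. There are at most
four, since $z_1$ and $z_2$ arise by rounding $q_1$ and $q_2$ up or down. Any
two of them are at an integer distance less than $3/2$, so they are close. If
$v$ is revealing, all three colors occur among them.
\end{proof}

\subsection{Eliminating all but two colors}

Algorithm~\ref{alg:F} defines a map $F:\R^{k+1}_{\ge0}\to\R^{k+1}_{\ge0}$.

\begin{algorithm2e}[ht]
\caption{The map $F$}\label{alg:F}
\DontPrintSemicolon
\KwIn{a vector $x\in\R^{k+1}_{\ge0}$}
$y\gets x$\;
\For{each triple $i<j<\ell$ in $[k+1]$, in lexicographic order}{
  $(y_i,y_j,y_\ell)\gets r(y_i,y_j,y_\ell)$\;
}
\Return{$F(x)=y$}\;
\end{algorithm2e}

Call a step \emph{active} if its three entries are all positive when it begins.
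By Lemma~\ref{lem:r}(a), the other steps change nothing and can be skipped. Call
the run on $x$ \emph{revealing} if some active step applies $r$ to a revealing
triple.

\begin{lemma}\label{lem:F}
The map $F$ has the following properties.
\begin{enumerate}
\item $0\le F(x)\le x$, and $F(x)$ has at most two positive entries.
\item If $x$ and $x'$ are equivalent, then $F_{\phi(i)}(x')=F_i(x)$ for all
  $i\in\supp(x)$.
\item $\norm{F(x)-F(x')}\le L^{2k}\norm{x-x'}$ for all $x,x'$.
\item If the run on $x$ is not revealing, then $\norm{F(x)}\ge\norm{x}/L^k$.
\item $F(x)$ can be computed by evaluating $c$ at no more than $4k$ points, in
  polynomial time for rational $x$. If the run is revealing, three of these
  points are a solution for $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Entries stay nonnegative and never increase, so a zero stays zero. By
Lemma~\ref{lem:r}(b), an active step creates a new zero, and it needs three
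positive entries. Hence \emph{every run has fewer than $k$ active steps}.

(a) Each triple contains a zero after its step, and therefore also at the end.

(b) Only triples inside the support of the input can be active. The increasing
map $\phi$ matches these triples in the two runs, and it preserves both their
order and the order within each triple. So the two runs perform the same
computation on the positive entries.

(c) Run the algorithm on $x$ and $x'$ side by side. A step that is inactive in
both runs changes neither vector. There are fewer than $2k$ other steps, and by
Lemma~\ref{lem:r}(c) each multiplies the distance between the vectors by at most
$L$.

(d) By Lemma~\ref{lem:r}(d), each active step divides $\norm y$ by at most $L$.

(e) Apply Lemma~\ref{lem:r}(e) to the active steps. The numbers stay short: $r$
maps integer vectors to integer vectors and commutes with positive scaling, so a
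common denominator for $x$ is also one for every intermediate vector $y\le x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The instance.}
Let $M=2^{4kn}-1=L^{4k}-1$. For $x\in T^k_M$, define
\[
  C(x)=\text{the smallest }i\in\supp(x)\text{ with }F_i(x)=\norm{F(x)}.
\]
Such an index exists because $F(x)$ vanishes outside $\supp(x)$. So $C$ is a
Sperner coloring, and it is symmetric by Lemma~\ref{lem:F}(b).

\paragraph{Recovering a 2D solution.}
Let $x\in T^k_M$, and suppose that the run on $x$ is not revealing. Since
$\norm x\ge M/(k+1)$ and $L^k>4(k+1)$, Lemma~\ref{lem:F}(d) gives
\[
  \norm{F(x)}\ge\frac{L^{4k}-1}{(k+1)L^k}>2L^{2k}.
\]
Let $x'$ be any point close to $x$, and let $i=C(x')$. Using
Lemma~\ref{lem:F}(c) twice,
\[
  F_i(x)\ \ge\ F_i(x')-L^{2k}\ =\ \norm{F(x')}-L^{2k}
  \ \ge\ \norm{F(x)}-2L^{2k}\ >\ 0 .
\]
Thus $x$ and all points close to it take their colors from $\supp(F(x))$, which
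has at most two elements. Consequently, if $x$ belongs to a solution for $C$,
then the run on $x$ is revealing, and by Lemma~\ref{lem:F}(e) it exhibits a
solution for $c$.

\paragraph{Completeness.}
For $k\le\poly(n)$, Lemma~\ref{lem:F}(e) shows that both constructing a circuit
for $C$ and recovering a solution for $c$ take polynomial time. So the problem
is \PPAD-hard by Theorem~\ref{thm:planar}. It is in \PPAD{} because any Sperner
coloring of $T^k_M$ restricts to a 2D-\Sperner{} instance on the face
$\{x:\supp(x)\subseteq[3]\}$, and a solution on that face is a solution.

\paragraph{Query complexity.}
For any $k\ge2$, an algorithm that solves $C$ with $Q$ queries can be simulated
with $4kQ$ queries to $c$, and the queried points then contain a solution for
$c$. Theorem~\ref{thm:planar} gives $Q=\Omega(2^n/k)$ for deterministic
algorithms and $Q=\Omega(2^{n/2}/k)$ for randomized ones. \qed

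\section{Applications: Envy-Free Cake-Cutting}\label{sec:cake}

We now prove Theorem~\ref{thm:cake}. Keep $n,N,L,c,F$ as in
Section~\ref{sec:proof}, and suppose that $\eps\le L^{-4k}=2^{-4kn}$.

\paragraph{The utilities.}
For a cut vector $t$, let $x_i=t_i-t_{i-1}$ be the length of piece $i$. Give
every agent the utility
\[
  u(t,i)=\frac{F_i(x)}{2L^{2k}}+\eps x_i .
\]
By Lemma~\ref{lem:F}(a), this value lies in $[0,1]$ and is zero exactly when
$x_i=0$. Consistency follows from Lemma~\ref{lem:F}(b). Since
$\norm{x-x'}\le\norm{t-t'}_1$, Lemma~\ref{lem:F}(c) gives the Lipschitz
condition with $\Lambda=1$.

\paragraph{Recovering a 2D solution.}
Take an allocation in which three agents have envy at most $\eps$. At most two
pieces have $F_i(x)>0$, so one of these agents holds no such piece, and her
bundle is worth at most $\eps$. Every bundle, and hence every piece, is then
worth at most $2\eps$. Therefore
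\[
  \norm{F(x)}\le4\eps L^{2k}\le\frac{4}{L^{2k}}<\frac1{(k+1)L^k}
  \le\frac{\norm x}{L^k}.
\]
By Lemma~\ref{lem:F}(d) and (e), the run on $x$ exhibits a solution for $c$.

\paragraph{Parameters.}
For \PPAD-hardness, given $c$, choose $\eps=2^{-b}$ with
$b=\lceil(4n)^{1/\delta}\rceil=\poly(n)$. Every $k\le b^{1-\delta}$ satisfies
$4kn\le b$, as required. For the query bound, given a small $\eps$, choose
$n=\lfloor\log(1/\eps)/(4k)\rfloor$. This tends to infinity as $\eps\to0$. A
value query costs at most $4k$ queries to $c$, so at least
$2^{\Omega(n)}/k=(1/\eps)^{\Omega(1/k)}/k$ value queries are needed. Finally,
$k\le\log(1/\eps)$.

\paragraph{Membership.}
Place all cuts after the second at $1$, and give the resulting empty pieces to
anyone. It remains to divide the first three pieces among three of the agents,
for which we recall the Simmons--Su argument~\cite{Su99}. Let
$K=\lceil4\Lambda/\eps\rceil$. A point $z\in T^2_K$ represents the piece lengths
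$z/K$. Its owner is the agent $d\in[3]$ with $d\equiv z_1+2z_2+3z_3\pmod3$, and
its color is the index of the owner's favorite piece. Favorite pieces are
nonempty, so this is a Sperner coloring. The vertices of a cell have three
different owners, and their cut vectors differ by at most $2/K$ in $\ell_1$.
Given a trichromatic cell, cut according to any of its vertices and give each of
the three agents the piece she chose at her own vertex. Her envy is at most
$4\Lambda/K\le\eps$. So the problem reduces to 2D-\Sperner{} and lies in \PPAD.
\qed

\end{document}
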